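\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}

\newcommand{\CA}{\mathcal{A}}\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}\newcommand{\CF}{\mathcal{F}}
\newcommand{\CK}{\mathcal{K}}\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}\newcommand{\CW}{\mathcal{W}}
\newcommand{\CX}{\mathcal{X}}\newcommand{\CY}{\mathcal{Y}}
\newcommand{\FZ}{\mathfrak{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\mfus}{\mathcal{MF}\mathrm{us}_{/\CE}}
\newcommand{\bfus}{\mathcal{BF}\mathrm{us}^{\mathrm{cl}}_{\CE}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
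\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\FPdim}{FPdim}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[The symmetry enriched center functor]
{A short proof that the symmetry enriched center functor is fully faithful}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sun showed that the Drinfeld center is a fully faithful symmetric monoidal
functor from multi-fusion categories over a symmetric fusion category $\CE$ to
nondegenerate braided fusion categories containing $\CE$. We give a shorter
proof from classical Morita theory and \'etale algebras. It does not assume the
case without symmetry, which is due to Kong and Zheng. A base change formula for
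dual categories accounts for the tensor products. A criterion for recognizing
dual categories then gives fullness, faithfulness and compatibility with
composition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The boundary-bulk relation of 2+1D topological orders says that the bulk is the
Drinfeld center of the boundary (see \cite{KK,KWZ}). Kong and Zheng \cite{KZ}
extended this relation to defects. They proved that
\begin{equation}\label{eq:Z}
(\CC\xrightarrow{\CM}\CD)\quad\mapsto\quad
\bigl(\FZ(\CC)\xrightarrow{\ \FZ^{(1)}(\CM):=\Fun_{\CC|\CD}(\CM,\CM)\ }\FZ(\CD)\bigr)
\end{equation}
is a fully faithful symmetric monoidal functor from indecomposable multi-fusion
categories to nondegenerate braided fusion categories. On invertible morphisms
this recovers theorems of Etingof, Nikshych and Ostrik \cite{ENO2,ENO3}.

A symmetry is modeled by a symmetric fusion category $\CE$ (see \cite{LKW}). In
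\cite{Su}, Sun introduced a category $\mfus$ of multi-fusion categories over
$\CE$ and a category $\bfus$ of nondegenerate braided fusion categories
containing $\CE$. The first has the tensor product $\boxtimes_\CE$. The second
needs a different one, the relative tensor product $\boxdot_\CE$. His main
result \cite[Theorem 4.2.6]{Su} states that \eqref{eq:Z} defines a fully
faithful symmetric monoidal functor
$$\FZ:\mfus\to\bfus.$$
The proof has two layers. The first is the Kong--Zheng theorem, together with
their formula for composing functor categories over a center
\cite[Theorems 3.1.7 and 3.3.7]{KZ}. The second is a calculus of $\CE$-module
braidings on opposite categories and iterated functor categories, which is used
to prove monoidality and to show that $\boxdot_\CE$ preserves closed bimodules.

In this work we replace both layers by two short arguments. The first is a base
change formula (Lemma \ref{lem:base}): forming the dual category commutes with
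passing to modules over a central \'etale algebra. It shows that closed
bimodules are stable under composition and under $\boxdot_\CE$, and that $\FZ$
turns $\boxtimes_\CE$ into $\boxdot_\CE$. The second is a recognition criterion
(Proposition \ref{prop:recognition}). To a closed bimodule $\CW$ between centers
one attaches a multi-fusion category $\CQ$, and a bimodule $\CM$ with
$\FZ^{(1)}(\CM)\simeq\CW$ turns out to be an indecomposable $\CQ$-module. There
is exactly one such module. The symmetry adds only a family of morphisms in
$\CQ$, so it costs no further work. Compatibility with composition becomes the
statement that a certain module is indecomposable, and is thus a consequence
rather than an input.

Several ideas come from earlier work. The category $\CQ$, and the fact that its
center is trivial, are the core of the proof in \cite{KZ}. What we add is to
use its modules to handle the symmetry and the composition law. The formula
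for the center of a category of modules, which we reprove, is Schauenburg's
\cite{Sch}. Stacking is defined by local modules in \cite{LKW}, and for braided
categories Sun compares this with $\boxdot_\CE$ in \cite[Proposition 3.7.1]{Su}.
Lemma \ref{lem:local} extends his computation to bimodules. See also \cite{Wa}
for a closely related product, and \cite{KMRS} for multi-fusion categories
built from two commutative algebras. In Section \ref{sec:monoidal} we turn
braided categories into centers by adding a nondegenerate factor, as is done in
\cite{HBJP}. Shimizu and Yadav \cite{SY} have recently treated invertible
bimodules without symmetry for finite tensor categories. We stay in the
semisimple setting of Sun's main theorem, and do not discuss his extension of
$\FZ$ to non-semisimple categories.

The paper is organized as follows. Section \ref{sec:pre} lists the classical
facts we use and proves the two results above. Section \ref{sec:SEC} recalls
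Sun's definitions and describes $\boxdot_\CE$ by local modules. Section
\ref{sec:center} proves the main result, Theorem \ref{thm:main}, including the
fact that $\boxdot_\CE$ is a symmetric monoidal structure. Section \ref{sec:TO}
gives a physical reading of the proof.

\section{Multi-fusion categories}\label{sec:pre}

Throughout, $k$ is an algebraically closed field of characteristic zero, and
$\bk$ is the category of finite dimensional vector spaces. Module categories are
finite and semisimple, and functors are $k$-linear.

\subsection{Modules and centers}

Let $\CX$ be a multi-fusion category and $\CM$ a left $\CX$-module with action
$\odot$. We write $\End_\CX(\CM)=\Fun_\CX(\CM,\CM)$ for the dual category, with
composition as tensor product, and
$\End_{\CC|\CD}=\End_{\CC\boxtimes\CD^\rev}$. Half-braidings are written
$\gamma_{z,x}:z\otimes x\to x\otimes z$, and $\bar\CB$ denotes $\CB$ with the
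inverse braiding. We use the following standard facts.

\begin{itemize}
\item[(F1)] Categories of module functors and relative tensor products are
semisimple. The category $\End_\CX(\CM)$ is multi-fusion, and it is fusion if
and only if $\CM$ is indecomposable. Dual categories and centers commute with
$\boxtimes$. (See \cite[Theorem 2.18]{ENO1} and \cite[Section 3]{ENO3}.)

\item[(F2)] If $\CX$ is indecomposable and $\CM\ne0$, then $\CW=\End_\CX(\CM)$
is indecomposable and $\CM$ is an invertible $\CX$-$\CW^\rev$-bimodule. Thus
$\CX\simeq\End_\CW(\CM)$, and $\Fun_\CX(\CM,-)$ is an equivalence from left
$\CX$-modules to right $\CW$-modules. (See
\cite[Theorems 7.12.11 and 7.12.16]{EGNO}.)

\item[(F3)] The unit of $\FZ(\CX)$ is simple if and only if $\CX$ is
indecomposable. In that case $\FZ(\CX)$ is a nondegenerate braided fusion
category. If $\CX$ is fusion, then $\FPdim\FZ(\CX)=\FPdim(\CX)^2$. (See
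\cite[Section 2.3]{DMNO}; the multi-fusion case follows from (F4).)

\item[(F4)] For an invertible $\CX$-$\CY$-bimodule $\CP$, the actions induce
equivalences $\FZ(\CX)\simeq\End_{\CX|\CY}(\CP)\simeq\FZ(\CY)$ whose composite
is braided (see \cite{Sch} and \cite[Section 5.1]{ENO3}). Suppose that $\CX$ is
indecomposable. It follows that $\CP$ is an indecomposable bimodule. It also
follows, using (F2), that $z\mapsto p\otimes z\otimes p$ is a braided
equivalence $\FZ(\CX)\simeq\FZ(p\otimes\CX\otimes p)$ for any nonzero summand
$p$ of $\one$.
\end{itemize}

\subsection{Monoidal bimodules}

Let $\CA,\CB$ be braided fusion categories. A \emph{monoidal
$\CA$-$\CB$-bimodule} is a multi-fusion category $\CW$ with a braided functor
$\psi:\bar\CA\boxtimes\CB\to\FZ(\CW)$. It is \emph{closed} if $\psi$ is an
equivalence. We write $\psi^-:\CA\to\CW$ and $\psi^+:\CB\to\CW$ for the two
resulting monoidal functors, and $\gamma^-,\gamma^+$ for their half-braidings.
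The regular bimodule $\CB$ is closed exactly when $\CB$ is nondegenerate
\cite[Section 2.3]{DMNO}.

A \emph{morphism} $(\rho,\theta):\CW\to\CW'$ is a monoidal functor $\rho$ with a
monoidal isomorphism $\theta:\rho\circ\psi\simeq\psi'$ of functors to $\CW'$,
which carries $\rho(\gamma_{\psi(b),w})$ to $\gamma_{\psi'(b),\rho(w)}$. It is
an \emph{equivalence} of monoidal bimodules if $\rho$ is an equivalence.

Let $\CC,\CD$ be indecomposable and let $\CM$ be a nonzero
$\CC$-$\CD$-bimodule. Then $\FZ^{(1)}(\CM)=\End_{\CC|\CD}(\CM)$ is a monoidal
$\FZ(\CC)$-$\FZ(\CD)$-bimodule, with $\psi(z\boxtimes z')=z\odot-\odot z'$. The
half-braiding with $f$ is the bimodule structure of $f$. This bimodule is
closed by (F2) and (F4).

For monoidal bimodules ${}_\CA\CW_\CB$ and ${}_\CB\CV_{\CB'}$, the category
$\CW\boxtimes_\CB\CV$ is a monoidal $\CA$-$\CB'$-bimodule (see \cite{Gr}). The
universal property of $\boxtimes_\CB$ takes the following form.

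\begin{itemize}
\item[(F5)] A monoidal functor $\CW\boxtimes_\CB\CV\to\CY$ amounts to a monoidal
functor $F:\CW\boxtimes\CV\to\CY$ and a monoidal natural isomorphism
$F(\psi^+(b)\boxtimes\one)\simeq F(\one\boxtimes\psi^-(b))$, $b\in\CB$, which
commutes with the half-braidings against every $F(x)$.
\end{itemize}

\subsection{Modules over an \'etale algebra}

An algebra is \emph{\'etale} if it is commutative and separable, and
\emph{connected} if $\Hom(\one,L)=k$. Let $L\in\FZ(\CX)$ be \'etale. We write
$\CX_L$ and $\CM_L$ for the categories of left $L$-modules in $\CX$ and in an
$\CX$-module $\CM$. The half-braiding of $L$ makes each object of $\CX_L$ a
bimodule, and $\CX_L$ is multi-fusion under $\otimes_L$. It acts on $\CM_L$ by
$\otimes_L$, and $\CM_L\simeq\CX_L\boxtimes_\CX\CM$. Every $L$-module is a
summand of a free one. For a connected \'etale algebra $L$ in a braided fusion
category $\CB$, the local modules form a braided fusion category $\CB_L^0$. (See
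\cite[Section 3]{DMNO}.) Our last standard fact concerns the canonical algebra.

\begin{itemize}
\item[(F6)] The right adjoint of $\otimes:\CB\boxtimes\bar\CB\to\CB$ sends
$\one$ to a connected \'etale algebra $L_\CB\simeq\bigoplus_b b^*\boxtimes b$,
summed over simple objects, and $(\CB\boxtimes\bar\CB)_{L_\CB}\simeq\CB$. If
$\CB$ is nondegenerate, then $(\CB\boxtimes\bar\CB)^0_{L_\CB}\simeq\bk$
\cite[Lemma 3.5 and Corollary 3.32]{DMNO}. For $\CB$-modules one has
$\CM\boxtimes_\CB\CN\simeq(\CM\boxtimes\CN)_{L_\CB}$, where $m\boxtimes_\CB n$
is the free module on $m\boxtimes n$ \cite[Section 3]{ENO3}. For monoidal
modules this equivalence is monoidal.
\end{itemize}

\begin{lem}[Base change]\label{lem:base}
Let $L\in\FZ(\CX)$ be \'etale, let $\CM$ be an $\CX$-module, and put
$\CW=\End_\CX(\CM)$. View $L$ as the \'etale algebra $L\odot-$ in $\FZ(\CW)$.
Then
$$\CW_L\to\End_{\CX_L}(\CM_L),\qquad f\mapsto f\otimes_L-$$
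is a monoidal equivalence. Its inverse sends $G$ to $m\mapsto G(L\odot m)$.
\end{lem}

\begin{proof}
Both $\CX$ and $\CW$ act on $\CM$, and the two copies of $L$ act by the same
monad. Hence both $\CX_L$ and $\CW_L$ act on $\CM_L$. The isomorphisms
$x\odot f(m)\simeq f(x\odot m)$ match the $L$-actions coming from $x$, $f$ and
$m$, so they descend and make these two actions commute. This defines the
monoidal functor.

Since $\CM_L\simeq\CX_L\boxtimes_\CX\CM$, restriction to free modules is an
equivalence $\End_{\CX_L}(\CM_L)\simeq\Fun_\CX(\CM,\CM_L)$. An object of the
right side is some $f\in\CW$ with an action $L\odot f(-)\to f(-)$ that is a
morphism of module functors. Thus the right side is $\CW_L$. The composite
$\CW_L\to\CW_L$ sends $f$ to $f\otimes_L(L\odot-)\simeq f$.
\end{proof}

We need a two-sided version. Let $\CW$ be a closed monoidal
$\CA$-$\CB$-bimodule. Suppose that we are given connected \'etale algebras in
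$\CA$ and in $\CB$, and an algebra isomorphism between their images in $\CW$. We
denote all of these algebras by $L$. Then $L\in\CW$ has two half-braidings
$\gamma^\pm$. Call an $L$-module $(x,\mu)$ in $\CW$ \emph{local} if the two
right actions $\mu\circ(\gamma^\pm_{L,x})^{-1}$ coincide, and let
$\CW^0_L\subset\CW_L$ be the full subcategory of local modules. For the regular
bimodule this is the usual notion.

Put $T=L\boxtimes L\in\bar\CA\boxtimes\CB\simeq\FZ(\CW)$, a connected \'etale
algebra. In $\CW$ it is $L\otimes L$, and its product interchanges the two
factors by $\gamma^+_{L,L}$. As $L$ is commutative in $\CB$, the multiplication
$T\to L$ is a morphism of algebras in $\CW$. So $L$ is a quotient, hence a
nonzero summand $p$, of the unit $T$ of $\CW_T$.

A $T$-module $x$ equals its summand $p\otimes_Tx$ if and only if the two factors
of $T$ act in the same way, that is, if $x$ is just an $L$-module. Such an
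$x\in\CW$ equals $x\otimes_Tp$ if and only if the two factors also act in the
same way on the right, that is, if $x$ is local. Therefore, for any
$\CW$-module $\CM$,
\begin{equation}\label{eq:corner}
\CM_L=p\otimes_T\CM_T,\qquad \CW_L^0=p\otimes_T\CW_T\otimes_Tp .
\end{equation}
In particular $\CW_L^0$ is a multi-fusion category under $\otimes_L$.

\begin{prop}\label{prop:condense}
\begin{enumerate}
\item Let $\CX$ be indecomposable and let $L\in\FZ(\CX)$ be connected \'etale.
Sending a local module to its underlying $L$-module in $\CX$, with the induced
half-braiding, is a braided equivalence $\FZ(\CX)^0_L\simeq\FZ(\CX_L)$.
\item In the situation above, $\CW_L^0$ is a closed monoidal
$\CA_L^0$-$\CB_L^0$-bimodule. Here $a\boxtimes b$ is sent to
$\psi^-(a)\otimes_L\psi^+(b)$, with the half-braiding induced from $\CW$.
\item If $\CW=\End_{\CC|\CD}(\CM)$, $\CA=\FZ(\CC)$ and $\CB=\FZ(\CD)$, then
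$f\mapsto f\otimes_L-$ is an equivalence of monoidal bimodules
$\CW_L^0\simeq\End_{\CC_L|\CD_L}(\CM_L)$ along the equivalences of (1).
\end{enumerate}
\end{prop}

\begin{proof}
In the situation of (3), apply Lemma \ref{lem:base} to
$T\in\FZ(\CC\boxtimes\CD^\rev)$. It gives
$\CW_T\simeq\End_{\CC_L|\CD_L}(\CM_T)$. The endofunctors of the summand
$p\otimes_T\CM_T$ form the corner at $p$, so \eqref{eq:corner} yields a monoidal
equivalence $\CW_L^0\simeq\End_{\CC_L|\CD_L}(\CM_L)$.

Taking $\CC=\CD=\CM=\CX$ proves (1). The equivalence is braided because both
braidings are induced by the half-braidings in $\CX$.

For (2), consider the braided functors
$$\overline{\CA_L^0}\boxtimes\CB_L^0=(\bar\CA\boxtimes\CB)^0_T
\xrightarrow{\ \psi\ }\FZ(\CW)_T^0\to\FZ(\CW_T)\to\FZ(\CW^0_L),$$
the last of which takes the corner at $p$. Their composite is the functor in the
statement. The first two are equivalences, by closedness and by (1). Hence
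$\CW_T$ is indecomposable by (F3), and the third is an equivalence by (F4).

It remains to compare the bimodule structures in (3). For $a\in\FZ(\CC)_L^0$,
the object $\psi^-(a)$ acts on $\CM_L$ as $a\otimes_L-$, which is the action of
the image of $a$ in $\FZ(\CC_L)$. On both sides its half-braiding with $f$ is
induced by $a\odot f(-)\simeq f(a\odot-)$. The same holds for $\psi^+$.
\end{proof}

\begin{cor}\label{cor:closed}
If $\CB$ is nondegenerate and ${}_\CA\CW_\CB$, ${}_\CB\CV_{\CB'}$ are closed,
then $\CW\boxtimes_\CB\CV$ is closed.
\end{cor}

\begin{proof}
By (F6) and Proposition \ref{prop:condense}(1), its center is
$$\FZ(\CW\boxtimes\CV)^0_{L_\CB}\simeq
\bar\CA\boxtimes(\CB\boxtimes\bar\CB)^0_{L_\CB}\boxtimes\CB'
\simeq\bar\CA\boxtimes\CB'.$$
Here an object of $\bar\CA\boxtimes\CB'$ corresponds to the free module on it,
which is its image under $\psi$.
\end{proof}

\subsection{Recognition of dual categories}

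Let $\CX$ be an indecomposable multi-fusion category, put $\CB=\FZ(\CX)$, and
let $\CW$ be a closed monoidal $\CB$-$\bk$-bimodule. Following \cite{KZ}, put
$$\CQ=\CX\boxtimes_\CB\CW .$$
Apply (F5) with $\CY=\End(\CM)$. It says that \emph{a $\CQ$-module is an
$\CX$-module $\CM$ together with a morphism of monoidal bimodules
$(\rho,\theta):\CW\to\End_\CX(\CM)$.} Indeed, commuting with the half-braidings
against $\CX$ makes $\theta$ an isomorphism of $\CX$-module functors, and
commuting with those against $\CW$ is the condition in the definition of a
morphism.

\begin{prop}\label{prop:recognition}
Up to equivalence, $\CQ$ has exactly one indecomposable module. A $\CQ$-module
is indecomposable if and only if its functor $\rho$ is an equivalence.
\end{prop}

\begin{proof}
Corollary \ref{cor:closed} gives $\FZ(\CQ)\simeq\bk$, so $\CQ$ is
indecomposable. Let $\CM$ be an indecomposable $\CQ$-module, for instance a
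summand of $\CQ$. Then $\End_\CQ(\CM)$ is a fusion category with trivial center,
so it is $\bk$ by (F3). By (F2), $\CQ$-modules are equivalent to $\bk$-modules,
which proves the first claim. Moreover, the action $\CQ\to\End(\CM)$ is an
equivalence.

For a monoidal functor $\CX\to\CY$, let $\FZ_\CX(\CY)$ be the category of
objects of $\CY$ with a half-braiding against $\CX$. By definition,
$\End_\CX(\CM)=\FZ_\CX(\End(\CM))$. Recall that
$\CQ=(\CX\boxtimes\CW)_{L_\CB}$. A half-braiding on an $L_\CB$-module is a
half-braiding on its underlying object that is compatible with the action.
Hence
$$\End_\CX(\CM)\simeq\FZ_\CX(\CQ)\simeq
\FZ_\CX(\CX\boxtimes\CW)_{L_\CB}\simeq(\CB\boxtimes\CW)_{L_\CB}
\simeq\CB\boxtimes_\CB\CW\simeq\CW .$$
This chain sends $\rho(w)$ to $\one\boxtimes_\CB w$ and then to $w$, so $\rho$
is an equivalence.

Conversely, if $\rho$ is an equivalence, then $\CM$ is an invertible
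$\CX$-$\CW^\rev$-bimodule by (F2). By (F4) it is indecomposable as such, hence
also as a $\CQ$-module.
\end{proof}

\section{Symmetry enriched categories}\label{sec:SEC}

From now on $\CE$ is a symmetric fusion category. The definitions in this
section are those of \cite{Su}.

\subsection{The domain and the codomain}

\begin{defn}
An object of $\mfus$ is a multi-fusion category $\CC$ with a fully faithful
braided functor $\phi_\CC:\CE\to\FZ(\CC)$. A morphism $\CC\to\CD$ is an
equivalence class of nonzero \emph{bimodules over $\CE$}, that is, of nonzero
$\CC\boxtimes_\CE\CD^\rev$-modules.
\end{defn}

Objects are indecomposable by (F3). By (F5), a bimodule over $\CE$ is a
$\CC$-$\CD$-bimodule $\CM$ with an isomorphism of bimodule functors
$\eta_{\CM,e}:\phi_\CC(e)\odot-\to-\odot\phi_\CD(e)$ that is natural and
monoidal in $e\in\CE$.

\begin{defn}
An object of $\bfus$ is a nondegenerate braided fusion category $\CB$ with a
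fully faithful braided functor $\phi_\CB:\CE\to\CB$. A morphism $\CA\to\CB$ is
an equivalence class of closed monoidal bimodules \emph{containing $\CE$}. Such
a bimodule $\CW$ comes with a monoidal isomorphism
$\eta_\CW:\psi^-\phi_\CA\to\psi^+\phi_\CB$ of functors $\CE\to\CW$. An
equivalence $(\rho,\theta)$ is required to \emph{respect $\eta$}, meaning that
$\theta$ carries $\rho(\eta_\CW)$ to $\eta_{\CW'}$.
\end{defn}

In both categories, composition is the tensor product over the middle object.
The $\eta$ of a composite is the $\eta$ of the first factor, followed by the
balancing and the $\eta$ of the second factor. Composition in $\bfus$ is well
defined by Corollary \ref{cor:closed}. The assignment \eqref{eq:Z} is enriched
by setting $\eta_{\FZ^{(1)}(\CM)}=\eta_\CM$.

A braided equivalence $\Phi:\CA\to\CB$ \emph{respecting $\CE$} is one equipped
with a monoidal isomorphism $\Phi\phi_\CA\simeq\phi_\CB$. It makes $\CB$ a
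closed $\CA$-$\CB$-bimodule containing $\CE$, compatibly with composition. In
this way we regard $\Phi$ as an isomorphism in $\bfus$.

\subsection{The relative tensor product and local modules}

Let $\CW$ be a monoidal bimodule containing $\CE$. We identify the two images of
$e\in\CE$ by $\eta_\CW$. The \emph{$\CE$-module braiding} of $\CW$ is
$$\tau_{e,x}=(\gamma^-_{e,x})^{-1}\circ\gamma^+_{e,x}:e\otimes x\to e\otimes x.$$
It is natural in $e$ and $x$. Both half-braidings restrict to the symmetry on
$\CE$, so the hexagon axiom gives
\begin{equation}\label{eq:tau}
\tau_{e\otimes e',x}=\tau_{e,e'\otimes x}\circ(\Id_e\otimes\tau_{e',x}),
\qquad \tau_{\one,x}=\Id_x .
\end{equation}

\begin{defn}
The \emph{relative tensor product} $\CW_1\boxdot_\CE\CW_2$ is the full
subcategory of $\CW_1\boxtimes_\CE\CW_2$ on which the module braidings induced
by $\CW_1$ and by $\CW_2$ agree. Objects of $\bfus$ are multiplied by viewing
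them as regular bimodules.
\end{defn}

From now on $L=L_\CE\in\CE\boxtimes\CE$. If $\CW_1,\CW_2$ are morphisms of
$\bfus$, then $\CW_1\boxtimes\CW_2$ is a closed bimodule containing
$\CE\boxtimes\CE$. Thus $\eta$ puts $L$ in the situation of Proposition
\ref{prop:condense}.

\begin{lem}\label{lem:local}
Under $\CW_1\boxtimes_\CE\CW_2\simeq(\CW_1\boxtimes\CW_2)_L$, we have
$\CW_1\boxdot_\CE\CW_2=(\CW_1\boxtimes\CW_2)_L^0$.
\end{lem}

\begin{proof}
Let $(x,\mu)$ be an $L$-module. For simple $e\in\CE$ put $e_1=e\boxtimes\one$
and $e_2=\one\boxtimes e$. The two module braidings are $\tau_{e_1,x}$ and
$\tau_{e_2,x}$, and they are compared through the balancing
$\sigma:e_2\otimes x\to e_1\otimes x$. The restriction of $\mu$ to the summand
$e_1^*\otimes e_2$ of $L$ is the mate of $\sigma$, namely
$\mu_e=\ev\circ(\Id\otimes\sigma)$, where
$\ev:e_1^*\otimes e_1\otimes x\to x$.

Naturality and \eqref{eq:tau} give
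$\ev\circ\tau_{e_1^*,e_1\otimes x}=\ev\circ(\Id\otimes\tau_{e_1,x}^{-1})$. Hence
$$\mu_e\circ\tau_{e_1^*\otimes e_2,x}
=\ev\circ\tau_{e_1^*,e_1\otimes x}\circ(\Id\otimes\sigma\tau_{e_2,x})
=\ev\circ(\Id\otimes\tau_{e_1,x}^{-1}\,\sigma\,\tau_{e_2,x}).$$
Now $x$ is local if and only if $\mu\circ\tau_{L,x}=\mu$. By the last formula,
this means that $\sigma\tau_{e_2,x}=\tau_{e_1,x}\sigma$ for every simple $e$.
\end{proof}

\begin{cor}\label{cor:stack}
The operation $\boxdot_\CE$ takes objects of $\bfus$ to objects and morphisms to
morphisms, and it preserves identities.
\end{cor}

\begin{proof}
By Proposition \ref{prop:condense}(2), $\CW_1\boxdot_\CE\CW_2$ is a closed
$(\CA_1\boxdot_\CE\CA_2)$-$(\CB_1\boxdot_\CE\CB_2)$-bimodule. If the $\CW_i$ are
regular, so is this bimodule. In particular $\CB_1\boxdot_\CE\CB_2$ is
nondegenerate. It contains $\CE\simeq(\CE\boxtimes\CE)_L$ as a full subcategory.
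The required $\eta$ is $\eta_{\CW_1}\boxtimes\eta_{\CW_2}$, evaluated on
$L$-modules in $\CE\boxtimes\CE$.
\end{proof}

\section{Symmetry enriched center functor}\label{sec:center}

For a closed $\FZ(\CC)$-$\FZ(\CD)$-bimodule $\CW$, we write $\CQ(\CW)$ for the
category $\CQ$ of Proposition \ref{prop:recognition} with
$\CX=\CC\boxtimes\CD^\rev$.

\subsection{Functoriality}

Identities are preserved, since $\End_{\CC|\CC}(\CC)=\FZ(\CC)$.

\begin{prop}\label{prop:compose}
Let $\CC\xrightarrow{\CM}\CD\xrightarrow{\CN}\CF$ be morphisms of $\mfus$. Then
$\CM\boxtimes_\CD\CN$ is nonzero, and $f\boxtimes g\mapsto f\boxtimes_\CD g$
induces an equivalence of monoidal bimodules containing $\CE$
$$\rho:\FZ^{(1)}(\CM)\boxtimes_{\FZ(\CD)}\FZ^{(1)}(\CN)\to
\FZ^{(1)}(\CM\boxtimes_\CD\CN).$$
\end{prop}

\begin{proof}
For $z\in\FZ(\CD)$, the balancing of $\CM\boxtimes_\CD\CN$ gives an isomorphism
$(-\odot z)\boxtimes_\CD\Id\simeq\Id\boxtimes_\CD(z\odot-)$. It commutes with
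the half-braidings against $f\boxtimes_\CD g$, because this functor is defined
using the module structures of $f$ and $g$. So (F5) gives the monoidal functor
$\rho$. It leaves the actions of $\FZ(\CC)$ and $\FZ(\CF)$ unchanged, and $\eta$
is the same composite on both sides. Thus $\rho$ is a morphism of monoidal
bimodules respecting $\eta$.

The source $\CU$ of $\rho$ is closed by Corollary \ref{cor:closed}, and $\rho$
makes $\CM\boxtimes_\CD\CN$ a $\CQ(\CU)$-module. By Proposition
\ref{prop:recognition}, it suffices to show that this module is indecomposable.
Put $\CY=\CC\boxtimes\CD^\rev\boxtimes\CD\boxtimes\CF^\rev$, and let
$\CP=\CC\boxtimes\CD\boxtimes\CF$ be the right $\CY$-module given by
multiplication. Then
$$\CM\boxtimes_\CD\CN\simeq\CP\boxtimes_\CY(\CM\boxtimes\CN).$$
The dual categories of the two factors are
$$\CC\boxtimes\FZ(\CD)\boxtimes\CF^\rev\qquad\text{and}\qquad
\FZ^{(1)}(\CM)\boxtimes\FZ^{(1)}(\CN).$$
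Both factors are invertible bimodules by (F2). Hence $\CM\boxtimes_\CD\CN$ is
invertible too, and by (F4) it is nonzero and indecomposable under the joint
action of these two dual categories. That action is by objects of $\CQ(\CU)$,
since $z\in\FZ(\CD)$ acts as $-\odot z\in\FZ^{(1)}(\CM)$. The claim follows.
\end{proof}

\subsection{Fully-faithfulness}

\begin{prop}\label{prop:bijective}
For $\CC,\CD\in\mfus$, every morphism $\CW:\FZ(\CC)\to\FZ(\CD)$ of $\bfus$ is
equivalent to $\FZ^{(1)}(\CM)$ for a unique morphism $\CM:\CC\to\CD$.
\end{prop}

\begin{proof}
In $\CQ=\CQ(\CW)$ we have isomorphisms
$\phi_\CC(e)\simeq\psi^-\phi_\CC(e)\simeq\psi^+\phi_\CD(e)\simeq\phi_\CD(e)$,
given by the balancing, by $\eta_\CW$, and by the balancing again. They are
monoidal in $e$ and commute with the half-braidings against
$\CC\boxtimes\CD^\rev$. By (F5), they define a monoidal functor
$\CC\boxtimes_\CE\CD^\rev\to\CQ$.

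So each $\CQ$-module $\CM$ restricts to a bimodule over $\CE$. The resulting
$\eta_\CM$ is $\rho(\eta_\CW)$ transported by $\theta$. It is therefore the
unique $\eta$ respected by $(\rho,\theta):\CW\to\FZ^{(1)}(\CM)$.

By Proposition \ref{prop:recognition}, a bimodule $\CM$ over $\CE$ thus admits
an equivalence $\CW\simeq\FZ^{(1)}(\CM)$ respecting $\eta$ if and only if it is
the restriction of an indecomposable $\CQ$-module. Up to equivalence there is
exactly one such module.
\end{proof}

\begin{rem}
Faithfulness is not a formal consequence of the case $\CE=\bk$, because
forgetting $\eta$ is not injective on morphisms. For example, let $\CC$ be an
Ising category, and let $\CE\subset\FZ(\CC)=\CC\boxtimes\bar\CC$ be generated by
the fermion $\epsilon\boxtimes\one$. The regular bimodule has two structures
over $\CE$, with $\eta_\epsilon=\pm1$. An equivalence between them would be an
invertible object of $\FZ(\CC)$ whose double braiding with $\epsilon$ is $-1$,
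and there is none.
\end{rem}

\subsection{Monoidality}\label{sec:monoidal}

By (F6), the tensor product of $\mfus$ is
$\CC_1\boxtimes_\CE\CC_2=(\CC_1\boxtimes\CC_2)_L$ on objects and
$\CM_1\boxtimes_\CE\CM_2=(\CM_1\boxtimes\CM_2)_L$ on morphisms. Lemma
\ref{lem:local} and Proposition \ref{prop:condense}(1),(3) now give the
following. The equivalences respect $\eta$ because on both sides it is induced
by $\eta_{\CM_1}\boxtimes\eta_{\CM_2}$.

\begin{prop}\label{prop:J}
There are braided equivalences respecting $\CE$
$$J:\FZ(\CC_1)\boxdot_\CE\FZ(\CC_2)\simeq\FZ(\CC_1\boxtimes_\CE\CC_2),$$
and, along them, equivalences of monoidal bimodules containing $\CE$
$$\FZ^{(1)}(\CM_1)\boxdot_\CE\FZ^{(1)}(\CM_2)\simeq
\FZ^{(1)}(\CM_1\boxtimes_\CE\CM_2),\qquad f\mapsto f\otimes_L- .$$
\end{prop}

In particular $\CC_1\boxtimes_\CE\CC_2$ is again an object of $\mfus$. For
$\CM=\CM_1\boxtimes\CM_2$ and $\CN=\CN_1\boxtimes\CN_2$, composable over
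$\CD=\CD_1\boxtimes\CD_2$, we have the interchange law
\begin{equation}\label{eq:interchange}
\CM_L\boxtimes_{\CD_L}\CN_L\simeq\CM\boxtimes_\CD\CD_L\boxtimes_\CD\CN
\simeq(\CM\boxtimes_\CD\CN)_L .
\end{equation}
With the usual constraints of $\boxtimes_\CE$, this makes $\mfus$ symmetric
monoidal with unit $\CE$. The corresponding statement for the codomain can be
deduced from it.

\begin{lem}\label{lem:codomain}
The category $\bfus$ is symmetric monoidal under $\boxdot_\CE$, with unit
$\FZ(\CE)$.
\end{lem}

\begin{proof}
View each $\CW$ as a monoidal category over $\CE$ by means of $\gamma^+$. Then
$\CW_1\boxdot_\CE\CW_2$ is a full monoidal subcategory of
$\CW_1\boxtimes_\CE\CW_2$. An iterated product, however bracketed, is the
subcategory on which all the module braidings agree. So the associator and the
symmetry of $\boxtimes_\CE$ restrict to $\boxdot_\CE$. They preserve braidings,
half-braidings and $\eta$, all of which are induced from the Deligne product.

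The forgetful functor $\pi:\FZ(\CE)\to\CE$ is monoidal over $\CE$, so
$\pi\boxtimes_\CE\Id$ restricts to a monoidal functor
$u_\CW:\FZ(\CE)\boxdot_\CE\CW\to\CW$. The coherence axioms are inherited from
$\boxtimes_\CE$. Two things remain to be shown.
\begin{enumerate}
\item[(a)] Each $u_\CB$ is a braided equivalence, and for $\CW:\CA\to\CB$ the
functor $u_\CW$ is an equivalence of monoidal bimodules containing $\CE$ along
$u_\CA$ and $u_\CB$.
\item[(b)] For $\CA_i\xrightarrow{\CW_i}\CB_i\xrightarrow{\CV_i}\CB_i'$, the
following two morphisms are equivalent:
\begin{align*}
\CU&=(\CW_1\boxdot_\CE\CW_2)\boxtimes_{\CB_1\boxdot_\CE\CB_2}
(\CV_1\boxdot_\CE\CV_2),\\
\CU'&=(\CW_1\boxtimes_{\CB_1}\CV_1)\boxdot_\CE(\CW_2\boxtimes_{\CB_2}\CV_2).
\end{align*}
\end{enumerate}

\emph{The case of centers.} Suppose that all the objects involved are centers.
By Proposition \ref{prop:bijective}, all the morphisms have the form
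$\FZ^{(1)}(\CM)$. For $\CW=\FZ^{(1)}(\CM)$, Proposition \ref{prop:J} gives
$\FZ(\CE)\boxdot_\CE\CW\simeq\FZ^{(1)}(\CE\boxtimes_\CE\CM)\simeq\CW$. This
equivalence is $u_\CW$, since both are induced by
$z\boxtimes f\mapsto\pi(z)\odot f$. This proves (a).

For (b), apply Propositions \ref{prop:compose} and \ref{prop:J} to
\eqref{eq:interchange} to get an equivalence $F:\CU\to\CU'$. An object
$x\in\CW_1\boxdot_\CE\CW_2$ acts on the left side of \eqref{eq:interchange} as
$(x\otimes_L-)\boxtimes_{\CD_L}\Id$. On free modules this is
$x\boxtimes_\CD\Id$. By the formula for the inverse in Lemma \ref{lem:base}, we
conclude:
\begin{itemize}
\item[($*$)] the object underlying the $L$-module $F(x)$ is the image of
$x\in\CW_1\boxtimes\CW_2$ in
$(\CW_1\boxtimes_{\CB_1}\CV_1)\boxtimes(\CW_2\boxtimes_{\CB_2}\CV_2)$, and
likewise for $y\in\CV_1\boxdot_\CE\CV_2$.
\end{itemize}

\emph{The general case.} Given $\CA\xrightarrow{\CW}\CB\xrightarrow{\CV}\CB'$,
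put $\CK=\bar\CA$. Consider $\CA\boxtimes\CK$, $\CB\boxtimes\CK$ and
$\CB'\boxtimes\CK$, with $\CE$ embedded in the first factor. By closedness they
are the centers of $\CA$, $\CW$ and $\CW\boxtimes_\CB\CV$, which thereby become
objects of $\mfus$. So $\CW\boxtimes\CK$ and $\CV\boxtimes\CK$ are morphisms
between centers. Both composition and $\boxdot_\CE$ carry the factor $\CK$ along
unchanged.

Since $u_{\CW\boxtimes\CK}=u_\CW\boxtimes\Id_\CK$, statement (a) for
$\CW\boxtimes\CK$ implies (a) for $\CW$. For (b), put
$\CK=\bar\CA_1\boxtimes\bar\CA_2$. The case of centers gives an equivalence
$F:\CU\boxtimes\CK\to\CU'\boxtimes\CK$ of monoidal bimodules containing $\CE$.
In particular $F(\one\boxtimes n)\simeq\one\boxtimes n$ for $n\in\CK$. The
objects $x$ and $y$ in ($*$) generate $\CU$ under tensor products, sums and
summands. Hence $F$ restricts to a functor
$F':\CU\boxtimes\one\to\CU'\boxtimes\one$, and
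$F(v\boxtimes n)\simeq F'(v)\boxtimes n$. It follows that $F'$ is an
equivalence. It is compatible with $\psi$ and $\eta$ because $F$ is.
\end{proof}

\begin{thm}\label{thm:main}
The assignment $\CC\mapsto\FZ(\CC)$,
${}_\CC\CM_\CD\mapsto\Fun_{\CC|\CD}(\CM,\CM)$ is a fully faithful symmetric
monoidal functor
$$\FZ:(\mfus,\boxtimes_\CE,\CE)\to(\bfus,\boxdot_\CE,\FZ(\CE)).$$
\end{thm}

\begin{proof}
It is a functor by Proposition \ref{prop:compose}, and it is fully faithful by
Proposition \ref{prop:bijective}. It sends the unit to the unit, and the
isomorphisms $J$ are natural by Proposition \ref{prop:J}.

By Proposition \ref{prop:condense}(1), $J$ is the $\boxtimes_\CE$-product of the
forgetful functors $\FZ(\CC_i)\to\CC_i$, equipped with the half-braiding induced
from $\CC_1\boxtimes\CC_2$. This description is symmetric in the two factors,
and it applies equally to both ways of iterating $J$ on three factors. So $J$
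commutes with the symmetries and the associators, which on both sides come from
$\boxtimes_\CE$. For $\CC_1=\CE$ it shows that $J$ is $u_{\FZ(\CC_2)}$, which is
the unit axiom.
\end{proof}

As in \cite{Su}, the theorem describes Morita equivalences over $\CE$.

\begin{cor}
For $\CC,\CD\in\mfus$, equivalence classes of invertible $\CC$-$\CD$-bimodules
over $\CE$ correspond bijectively to isomorphism classes of braided equivalences
$\FZ(\CC)\simeq\FZ(\CD)$ respecting $\CE$. For $\CC=\CD$ this is a group
isomorphism
$\mathrm{BrPic}_{/\CE}(\CC)\simeq\mathrm{Aut}^{br}_\CE(\FZ(\CC))$.
\end{cor}

\begin{proof}
Such a braided equivalence is an isomorphism in $\bfus$, so it comes from a
unique invertible $\CM$. Conversely, if $\CM$ is invertible, then $\psi^\pm$ are
equivalences by (F4). Hence $\FZ^{(1)}(\CM)$ is the bimodule attached to
$(\psi^+)^{-1}\psi^-$, which respects $\CE$ through $\eta_\CM$. Up to
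isomorphism, this functor depends only on the class of $\FZ^{(1)}(\CM)$.
\end{proof}

\section{Topological orders}\label{sec:TO}

We close with a physical reading of the two main steps. None of the proofs
depends on it.

Let $\CC$ and $\CD$ be gapped boundaries, and let $\CW$ be a wall between their
bulks. Folding both boundaries onto the wall produces the 1+1D system
$\CQ(\CW)$. It has no bulk and only one indecomposable way to end, and this end
is the junction $\CM$. The rule by which symmetry charges cross the wall is part
of $\CQ(\CW)$, so the junction inherits it.

Two symmetry enriched phases are stacked by condensing $L_\CE$ in their product.
Along a wall, the condensation takes place on both sides and creates several
sectors. The summand $p$ in \eqref{eq:corner} selects the sector in which the
two condensates are identified by $\eta$.

\end{document}
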